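# Five limit cycles in the Holling type IV predator–prey system with Allee effect

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We study the system

$$
\dot x=rx(K-x)(x-A)-p(x)y,\qquad \dot y=y\,(cp(x)-d),\qquad p(x)=\frac{mx}{ax^2+bx+1},\tag{1}
$$

where $r,m,c,d,K,a>0$, $b>-2\sqrt a$ and $-K<A<K$. The Allee effect is weak if $A<0$ and strong if $A>0$.

**Known results.** Without the factor $x-A$, the Hopf bifurcation has codimension two and gives two limit cycles (Zhu, Campbell and Wolkowicz [2]; Xiao and Zhu [3]). For (1), Arsie, Kottegoda and Shan [1] proved that the highest codimension of a Hopf bifurcation is three, and obtained **three** small limit cycles for $A$ near $0$. To my knowledge, three is the best lower bound known for (1).

Larger numbers are known for Leslie-type models, whose predator equation is different: four cycles in [4, 5], and five in [6]. Those results do not apply to (1).

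**New result.**

**Theorem.** *Let $r,m,K>0$ and $-K<A\le K/100$. There are $a>0$ and $b\in(-2\sqrt a,2\sqrt a)$ with the following property. For every sufficiently small $d>0$ there is $c>0$ such that (1) has **exactly five** periodic orbits in the open positive quadrant.*

*All five are hyperbolic limit cycles, nested around a repelling focus. The first, third and fifth are attracting, and the other two are repelling. None shrinks to a point as $d\to0$.*

Hyperbolic cycles persist, so (1) has at least five limit cycles on a nonempty open set of parameters. The theorem covers every weak Allee threshold and an explicit interval of strong ones. For $A>0$ the origin is also attracting, so extinction coexists with three stable oscillations. I do not claim that five is an upper bound over all parameters.

**Method.** The cycles are canard cycles [7]. Producing extra limit cycles from slow divergence integrals is an idea of Dumortier, Panazzolo and Roussarie [8]. Li and Zhu [9] used these integrals for predator–prey models, and canard cycles passing through a jump point are studied in [10].

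The construction here makes the slow divergence integral vanish at a horizontal inflection point of the prey isocline, and then opens that point into a small hump. The function governing the return map acquires a jump, and one sign change becomes three. The lower bound is proved from scratch. To exclude further cycles we also use Zhang's uniqueness theorem [11], stated in Section 6.

We write $f[x,x']$ for the divided difference, with $f[x,x]=f'(x)$. The notation $f\asymp g$ means that $f/g$ lies between two positive constants.

## 2. Reduction to a sign condition

Put
$$Q(x)=x^2+\frac bax+\frac1a,\qquad G(x)=(x-A)(K-x)Q(x).$$
For $\alpha>0$ set $c=d/p(\alpha)$, $\beta=Q(0)/\alpha$ and $\delta=d/r$. Replace $y$ by $(ra/m)y$ and multiply the vector field by $Q/r$. System (1) becomes

$$
\dot x=x\,(G(x)-y),\qquad \dot y=\delta y\,(x-\alpha)(\beta-x).\tag{2}
$$

Call $G$ *two-humped* if $G'$ has zeros $0<x_1<x_2<x_3<\beta_0:=Q(0)/x_1$ and, with $y_i=G(x_i)$,
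$$y_0:=\max\{0,G(0),G(\beta_0)\}<y_2<y_3<y_1.$$
Let $\varphi_1,\dots,\varphi_4$ be the inverses of $G$ on $(0,x_1]$, $[x_1,x_2]$, $[x_2,x_3]$ and $[x_3,\beta_0)$. Define
$$
\Psi(x)=\frac{-xG'(x)}{(x-x_1)(\beta_0-x)}=\frac{4x(x-x_2)(x-x_3)}{\beta_0-x},\qquad \psi_i(y)=\frac{\Psi(\varphi_i(y))}{y}\quad(y>y_0).
$$
In the interiors of their domains, $\psi_1,\psi_2,\psi_4>0>\psi_3$. Put

$$
R(u)=\int_u^{y_1}\psi_1,\qquad
S(u)=\begin{cases}
\int_u^{y_1}\psi_2,& y_3\le u\le y_1,\\[2pt]
\int_{y_3}^{y_1}\psi_2,& y_2<u\le y_3,\\[2pt]
\int_{y_3}^{y_1}\psi_2+\int_u^{y_3}\psi_4,& y_0<u<y_2,
\end{cases}
$$

and $D=R-S$. The function $D$ jumps at $y_2$:

$$D(y_2+)-D(y_2-)=\int_{y_2}^{y_3}\psi_4>0.\tag{3}$$

**Condition (H).** The function $G$ is two-humped,
$$D(y_3)<0,\qquad D(y_2+)>0,\qquad D(y_2-)<0,$$
and there are levels $y_0<y''<y'<y_2$ with $D(y'')<0<D(y')$.

The theorem follows from the next two propositions.

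**Proposition A.** *If $-K<A\le K/100$, there is a monic quadratic $Q$ without real zeros for which (H) holds.*

Such a $Q$ corresponds to $a=1/Q(0)>0$ and $b=Q'(0)/Q(0)$, with $b^2<4a$.

**Proposition B.** *Assume (H). For every small $\delta>0$ there is $\alpha$ near $x_1$ such that (2) has exactly five periodic orbits in the open quadrant, with the properties stated in the theorem.*

## 3. Proof of Proposition A

### Step 1. Isoclines with a horizontal inflection

For $0<q<1$ put
$$
\ell=\frac{K-A}{1+q},\quad N=1-q+q^2,\quad \gamma=A+\ell,\quad e=A+\frac{\ell q^3}{N},\quad g=\frac{\ell^4q^3}{N},
$$
$$
Q_q(x)=(x-\gamma)^2+\frac{\ell q(1-q)}N(x-\gamma)+\frac{\ell^2q^2}N .
$$
The polynomial $Q_q$ has no real zeros, because $(1-q)^2<4N$. Also $\gamma>(A+K)/2>0$ and $\gamma-e=\ell(1-q)(1+q^2)/N>0$. Expanding in powers of $x-\gamma$ gives

$$G(x)=(x-A)(K-x)Q_q(x)=g+(x-e)(\gamma-x)^3.$$

Thus $x_1=(3e+\gamma)/4$ and $x_2=x_3=\gamma$. We consider only those $q$ for which $e\ge0$. Then $\beta_0>\gamma$, since

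$$
Q_q(0)-\gamma x_1=\frac\ell N\Big[\gamma(1-q)\Big(\tfrac34(1+q^2)-q\Big)+\ell q^2\Big]>0.\tag{4}
$$

Define $\Psi,y_0,y_1$ as before. Let $\varphi_-(y)<x_1<\varphi_+(y)$ be the two solutions of $G(x)=y$, and put
$$
I_q(u)=\int_u^{y_1}\big(\Psi(\varphi_-(y))-\Psi(\varphi_+(y))\big)\frac{dy}y,\qquad J(q)=I_q(g).
$$
With $x=e+(\gamma-e)t$,

$$
J(q)=\int_e^\gamma\frac{\Psi G'}G\,dx=4(\gamma-e)^6\int_0^1\frac{x\,(1-t)^4(1-4t)}{G(x)(\beta_0-x)}\,dt.\tag{5}
$$

In particular, $J$ is continuous.

### Step 2. The function $J$ changes sign

As $q\to1$ we have $\gamma-e\to0$. By (4), the factor $x/(G(x)(\beta_0-x))$ in (5) tends uniformly to a positive constant. Since $\int_0^1(1-t)^4(1-4t)\,dt=1/15$, we have $J(q)>0$ for $q$ near $1$.

*Suppose $A<0$.* The number $e=A+(K-A)q^3/(1+q^3)$ increases with $q$ and vanishes at some $q_0\in(0,1)$. At $q_0$,
$$\Psi(x)=\frac{4(G(x)-g)}{(\gamma-x)(\beta_0-x)}.$$
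Hence $\Psi(\varphi_-(y))<\Psi(\varphi_+(y))$ for $g<y<y_1$, and $J(q_0)<0$. Fix $q_-$ slightly larger than $q_0$, with $J(q_-)<0$.

*Suppose $0\le A\le K/100$.* Take $q=q_-=1/10$. Then $A\le\ell/90$, $e-A=\ell/910$, $\gamma-e=909\ell/910$ and $g=\ell^4/910$. Therefore
$$
0<\bar e:=\frac e{\gamma-e}<\frac1{80},\qquad \frac1{910}<\bar g:=\frac g{(\gamma-e)^4}<\frac1{900}.
$$
The factor $1/(\beta_0-x)$ is positive and increasing, and the integrand in (5) changes sign only at $t=1/4$, from positive to negative. So $J(q_-)<0$ follows if $\int_0^1f<0$, where
$$f(t)=\frac{(t+\bar e)(1-t)^4(1-4t)}{\bar g+t(1-t)^3}.$$
The denominator is at least $(t+\bar g)(1-t)^3$, so
$$
\int_0^{1/4}f\le\int_0^{1/4}\Big((1-t)(1-4t)+\frac{\bar e}{t+\bar g}\Big)dt
<\frac{11}{96}+\frac{\log 228.5}{80}<\frac{11}{96}+\frac{11}{160}=\frac{88}{480}.
$$
On $[1/4,3/4]$ we have $t(1-t)^3\ge3/256>9\bar g$. Hence
$$
\int_{1/4}^1f\le-\frac9{10}\int_{1/4}^{3/4}(1-t)(4t-1)\,dt=-\frac9{10}\cdot\frac5{24}=-\frac{90}{480}.
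$$
Thus $J(q_-)<0$.

In both cases fix $q_+\in(q_-,1)$ with $J(q_+)>0$. On $[q_-,q_+]$ we have $e>0$, and consequently $y_0<g$.

### Step 3. Signs below the inflection

*Claim. If $q\in[q_-,q_+]$ and $J(q)=0$, there are $y_0<y''<y'<g$ with $I_q(y'')<0<I_q(y')$.*

Since $\Psi(e)>0=\Psi(\gamma)$, the function $I_q$ is positive just below $g$. It suffices to show that $I_q(y_0+)<0$, where the value $-\infty$ is allowed.

*Case 1: $y_0=G(\beta_0)$.* As $y\downarrow y_0$, the term $\Psi(\varphi_-(y))$ is bounded, while $\Psi(\varphi_+(y))\asymp1/(y-y_0)$. Hence $I_q(y_0+)=-\infty$.

*Case 2: $y_0>G(\beta_0)$ and $A\ge0$.* Then $y_0=0$ and $K<\beta_0$. As $y\downarrow0$, we have $\varphi_-\to A$ and $\varphi_+\to K$. Because $q\ge1/10$,
$$A(\gamma-A)^2=A\ell^2\le Kq^2\ell^2=K(K-\gamma)^2.$$
Hence $\Psi(A)<\Psi(K)$, and again $I_q(y_0+)=-\infty$.

*Case 3: $y_0>G(\beta_0)$ and $A<0$.* Then $y_0=G(0)=g-e\gamma^3>0$. Let $y_0<y<g$.

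For $x=\varphi_-(y)\in(0,e)$,
$$y-y_0=e\gamma^3-(e-x)(\gamma-x)^3\ge x\gamma^3\ge\gamma x(x-\gamma)^2.$$
For $x=\varphi_+(y)$, the inequality $(x-e)(x-\gamma)^3<e\gamma^3$ forces $x<2\gamma$, so
$$g-y=(x-e)(x-\gamma)^3\le\gamma x(x-\gamma)^2.$$
Using $\varphi_-<\gamma<\varphi_+$ and $I_q(g)=0$, we obtain
$$
I_q(y_0+)\le\frac4{\gamma(\beta_0-\gamma)}\int_{y_0}^g(2y-y_0-g)\frac{dy}y<0.
$$
The last inequality holds because $1/y$ is decreasing. This proves the claim.

### Step 4. Opening the inflection

Replace $Q_q$ by $Q_q+\eta(x-\gamma)$, with $\eta>0$ small. This quadratic is still monic and has no real zeros, and now $G'(\gamma)=\eta q\ell^2>0$. So $G$ is two-humped, with $x_2<\gamma<x_3$. As $\eta\to0$ we have $x_2,x_3\to\gamma$ and $y_2,y_3\to g$, uniformly for $q\in[q_-,q_+]$.

The integrals defining $D$ are integrals of $\pm\Psi G'/G$ in $x$, with continuously varying endpoints. Thus $\frac12(D(y_2+)+D(y_2-))$ is continuous in $q$ and tends uniformly to $J(q)$. By Step 2 it vanishes at some $q(\eta)$. For this choice, (3) gives
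$$D(y_2\pm)=\pm\frac12\int_{y_2}^{y_3}\psi_4,\qquad D(y_3)=\int_{y_2}^{y_3}\Big(\frac12\psi_4-\psi_1\Big).$$

Choose a sequence $\eta\to0$ along which $q(\eta)\to q_*$. Then $J(q_*)=0$. On $[y_2,y_3]$ we have $\psi_4\to0$ and $\psi_1\to\Psi(e)/g>0$, so eventually $D(y_3)<0$.

Finally, at the two levels $y',y''$ supplied by Step 3 for $q_*$, the values of $D$ converge to those of $I_{q_*}$. Hence (H) holds for small $\eta$ in the sequence. ∎

## 4. The zeros of $D$

From now on $G$ is fixed and satisfies (H).

**Lemma 1.** *We have $\Psi'(x_1)>0$. The function $D$ has exactly three zeros in $(y_0,y_1)\setminus\{y_2\}$. They can be labelled so that*
$$u_4<u_3<y_2<u_1<y_3,\qquad D'(u_3)<0<D'(u_4).$$
*Moreover, $D$ is positive exactly on $(u_4,u_3)\cup(y_2,u_1)$.*

*Proof.* Call an unordered pair $\{x,x'\}\subset(0,\beta_0)$ *special* if $G[x,x']=\Psi[x,x']=0$ and $\Psi(x)>0$. We allow $x=x'$. We first show that there are at most three special pairs.

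For such a pair, the cubic $4X(X-x_2)(X-x_3)-\Psi(x)(\beta_0-X)$ has roots $x,x'$ and a third root $h\ne\beta_0$. Since $4xx'h=\Psi(x)\beta_0$, we have $h>0$. The root $h$ determines the pair, through
$$
s:=x+x'=x_2+x_3-h,\qquad \pi:=xx'=\frac{\beta_0(h-x_2)(h-x_3)}{\beta_0-h}.
$$
Write $G=-x^4+g_3x^3+g_2x^2+g_1x+g_0$. The equation $G[x,x']=0$ becomes
$$E(h):=(\beta_0-h)\big(-s^3+2s\pi+g_3(s^2-\pi)+g_2s+g_1\big)=0.$$
Here $E$ is a polynomial with leading term $-h^4$, and $E(0)=\beta_0G[x_2,x_3]>0$. So $E$ has a negative root, and at most three positive roots.

On the other hand, (H) supplies three distinct special pairs:

- $\psi_2=\psi_4$ somewhere in $(y_2,y_3)$, because $\psi_2(y_2)=\psi_4(y_3)=0$.
- $\psi_1=\psi_2$ somewhere in $(y_2,y_1)$, because $\psi_1(y_2)>\psi_2(y_2)$ and $D(y_3)<0$.
- $\psi_1=\psi_4$ somewhere in $(y_0,y_2)$, because there $D'=\psi_4-\psi_1$ and $D$ has at least two zeros.

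There are therefore no others. In particular $\{x_1,x_1\}$ is not special, so $\Psi'(x_1)\ne0$. The function $\psi_2-\psi_1$ has a single zero in $(y_2,y_1)$, and is negative below it and positive above it. This gives $\Psi'(x_1)>0$. Together with $D(y_3)<0=D(y_1)$, it also gives $D<0$ on $[y_3,y_1)$.

On $(y_2,y_3)$ we have $D'=-\psi_1<0$, so there is exactly one zero. On $(y_0,y_2)$ the derivative $D'$ has a single zero, so $D$ has exactly two zeros, both simple. The signs follow from (H). ∎

## 5. The half-return maps

Let $\alpha$ be near $x_1$ and put $M=G(\alpha)$. We use the classical Filippov coordinate
$$z=H(x)=\int_\alpha^x\frac{(s-\alpha)(\beta-s)}s\,ds .$$
The function $\xi=\operatorname{sign}(x-\alpha)\sqrt{H(x)}$ is an analytic coordinate on $(0,\beta)$, depending analytically on $\alpha$. Write
$$M-G(x)=F(\xi)=\lambda\xi+k\xi^2+\kappa\xi^3+O(\xi^4).$$

Since $G''(x_1)<0$, the coefficient $\lambda$ has a simple zero at $\alpha=x_1$, so it can replace $\alpha$ as a parameter. At $\alpha=x_1$ we have $\Psi=F'(\xi)/(2\xi)$. Hence $k>0$ and, by Lemma 1, $\kappa>0$ for $\alpha$ near $x_1$.

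For $0<u<M$, follow the orbit through $(\alpha,u)$ forward (sign $+$) or backward (sign $-$) until it returns to $x=\alpha$. Call the return height $P_\pm(u)$, if it exists. While such an *arc* lies in $x<\beta$, the height $y$ increases along it, so it is a graph $x=X_\pm(y;u)$. The function $Z_\pm=H(X_\pm)$ solves

$$
\delta y\,Z'=\Gamma_\pm(Z)-y,\qquad \Gamma_\pm(z)=M-F(\pm\sqrt z).\tag{6}
$$

Distinct arcs on the same side do not meet, so $P_\pm$ are decreasing. We omit the sign when a statement holds for both.

Throughout this section, $\delta\to0$ along an arbitrary sequence and $|\lambda|\le\delta^{3/4}$. The starting height may depend on $\delta$, with $u\to\bar u\in(y_0,y_1)$. A superscript $0$ refers to $\alpha=x_1$. Note that $(\Gamma^0)'(H^0(x))=-\Psi(x)$.

**Lemma 2.** *Fix $y_*\in(\bar u,y_1)$. For small $\delta$, both arcs exist on $[u,y_*]$, their abscissae stay in a fixed compact subset of $(0,\beta_0)$, and*
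$$Z(y)\ge C^{-1}\min\{1,(y-u)/\delta\}\qquad(u\le y\le y_*).$$
*Locally uniformly in $y\in(\bar u,y_1)$, we have $X_-\to\varphi_1(y)$ and*
$$
X_+\to\begin{cases}\varphi_4(y)&\text{if }\bar u<y_2\text{ and }y<y_3,\\ \varphi_2(y)&\text{if }\bar u>y_2\text{ or }y>y_3.\end{cases}
$$

*Proof.* We use two consequences of (6).

(i) As $y$ increases, an arc can cross a line $x=\bar x$ away from $\alpha$ only if $y\le G(\bar x)$, and towards $\alpha$ only if $y\ge G(\bar x)$.

(ii) Where $|G(x)-y|$ is bounded away from zero, $Z$ is monotone and $|Z'|\ge C^{-1}/\delta$.

Fix $u'\in(y_0,\bar u)$, with $u'>y_2$ if $\bar u>y_2$. By (i), $X_-\ge\varphi_1(u')$. Likewise $X_+\le\varphi_2(u')$ if $\bar u>y_2$, and $X_+\le\varphi_4(u')$ otherwise. Call these the outer bounds.

Take $x'\ne x_1$ on the relevant side, with $G>y_*$ between $x_1$ and $x'$. By (ii), the arc reaches $x'$ at height $u+O(\delta)$. By (i), it cannot come back before height $y_*$. This gives existence and the lower bound on $Z$.

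Now fix $y$, and take $x',x''$ close to the claimed limit and on opposite sides of it, with $x'$ nearer to $x_1$. In each listed case:

- $G(x')>y$, and $G>\bar u$ between $x_1$ and $x'$;
- $G<y$ between $x''$ and the outer bound.

By the first property, the arc passes $x'$ at height $u+O(\delta)$ and stays beyond it until slightly above height $y$. By the second, it is on the inner side of $x''$ from some height slightly below $y$ onward. So it lies between $x'$ and $x''$ at all heights near $y$. ∎

**Lemma 3.** *For small $\delta$, the height $P=P_\pm(u)$ exists. If $y_*$ is fixed close enough to $y_1$, then*
$$P-M\asymp\delta,\qquad Z(y)\asymp P-y\quad(y_*\le y<P).$$
*Furthermore,*

$$P_+(u)-P_-(u)=-\lambda\mu_1-\kappa\mu_3+O(\delta^2),\qquad \mu_j\asymp\delta^{j/2}.\tag{7}$$

*Proof.* Consider a line $z=\nu s$, where $s=M+\theta\delta-y\ge0$. Along it,
$$
\Gamma(z)-y-\delta y\frac{dz}{dy}=(1-k\nu)s+(\nu y-\theta)\delta+O(\delta^{3/4}\sqrt s+s^{3/2}).
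$$
Take $y_*$ close to $y_1$ and $y\ge y_*$. Then $s$ is small and $M/2\le y\le2M$. Also $\delta^{3/4}\sqrt s\le\delta^{1/4}(s+\delta)$. So the expression is positive for $(\nu,\theta)=(1/(2k),M/(8k))$ and negative for $(\nu,\theta)=(2/k,8M/k)$.

These two lines are thus a lower and an upper barrier. By Lemma 2 and $\Gamma^0(z)=y_1-k^0z+O(z^{3/2})$, the value $Z(y_*)$ lies between them. Hence $P$ exists and
$$\frac{M\delta}{8k}\le P-M\le\frac{8M\delta}k.$$

For $y\le M+M\delta/(16k)$, the barriers give $Z\asymp P-y$. For larger $y$ we have $Z=O(\delta)$ and $-C\delta\le\Gamma(Z)-M\le C\delta^{5/4}$. Then (6) gives $-Z'\asymp1$, and again $Z\asymp P-y$.

To prove (7), write (6) as
$$\delta yZ'+kZ=M-y\mp\lambda Z^{1/2}\mp\kappa Z^{3/2}+O(Z^2).$$
Multiply by $\omega(y)=(k/\delta)\,y^{k/\delta-1}P^{-k/\delta}$ and integrate over $[y_*,P]$. The left side becomes $\big[k(y/P)^{k/\delta}Z\big]_{y_*}^P$, which is exponentially small.

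The function $\omega$ is a probability density on $(0,P)$, with exponentially small mass below $y_*$. Its mean is $kP/(k+\delta)$, and $\int(P-y)^j\omega\asymp\delta^j$ for fixed $j>0$. Therefore
$$\frac{kP_\pm}{k+\delta}=M\mp\lambda\int Z_\pm^{1/2}\omega\mp\kappa\int Z_\pm^{3/2}\omega+O(\delta^2).$$
Subtracting the two formulas gives (7). ∎

Lemmas 2 and 3 together imply

$$\int_u^{P(u)}Z^{-3/4}\,dy=O(1).\tag{8}$$

The next lemma explains the definition of $S$: at exponential order, two arcs approach each other only while they follow the same branch of the isocline.

**Lemma 4.** *Let $v\to\bar v\in(y_0,\bar u)$. Suppose that $X(\cdot;u)\to B$ and $X(\cdot;v)\to B^*$ almost everywhere on $(\bar u,y_1)$, with $G(B(y))=G(B^*(y))=y$ almost everywhere. Then*

$$\delta\log\big(P(v)-P(u)\big)\to-\int_{(\bar u,y_1)\cap\{B=B^*\}}\Psi(B(y))\frac{dy}y,\tag{9}$$

$$\delta\log|P'(u)|\to-\int_{\bar u}^{y_1}\Psi(B(y))\frac{dy}y.\tag{10}$$

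*Proof.* Put $Z=Z(\cdot;u)$, $Z^*=Z(\cdot;v)$ and $w=Z^*-Z>0$. On $[u,P(u)]$,
$$\delta y\,w'=\Gamma[Z,Z^*]\,w,\qquad w(u)\asymp1.$$
The term $\mp\lambda\sqrt z$ of $\Gamma$ contributes at most $|\lambda|Z^{-1/2}$ to the divided difference. By (8), this tends to $0$ in $L^1$.

The rest of $\Gamma$ converges in $C^1$ to $\Gamma^0$, so its divided difference is bounded. Where $B=B^*$, it converges to $-\Psi(B)$. Where $B\ne B^*$, it converges to $0$, because $G(B)=G(B^*)$. Dominated convergence gives, uniformly for $y\in[u,P(u)]$,

$$\delta\log w(y)=-\int_{(\bar u,\min\{y,y_1\})\cap\{B=B^*\}}\Psi(B(s))\frac{ds}s+o(1).\tag{11}$$

By Lemma 3, $w(P(u))=Z^*(P(u))\asymp P(v)-P(u)$. This proves (9).

In the coordinates $\xi$ and $Y=\log(y/M)$, system (2) is a positive multiple of the smooth system

$$\dot\xi=-M(\exp Y-1)-F(\xi),\qquad\dot Y=2\delta\xi.\tag{12}$$

Put $\chi=-\partial Z/\partial u$. Liouville's formula for the transition maps of (12) gives

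$$
\chi(y)=\frac{M-u}{\delta u}\exp\int_u^y\frac{\Gamma'(Z(s))}{\delta s}\,ds,\qquad |P'(u)|=\frac{\delta P}{P-M}\,\chi(P).\tag{13}
$$

Since $P-M\asymp\delta$, the same convergence argument proves (10). ∎

The last lemma is needed only for the exact count and for hyperbolicity.

**Lemma 5.** *Fix $v$, and suppose that $y_0<v<\bar u<y_2$. Then*
$$
\frac{\delta|P_-'(u)|}{P_-(v)-P_-(u)}\to\psi_1(\bar u),\qquad \frac{\delta|P_+'(u)|}{P_+(v)-P_+(u)}\to\psi_4(\bar u).
$$

*Proof.* Let $i=1$ or $i=4$, according to the sign, and put $\zeta=H^0(\varphi_i(\bar u))$. In the notation above, $\rho=\delta\chi/w$ satisfies

$$\delta y\,(\log\rho)'=\Gamma'(Z)-\Gamma[Z,Z+w].\tag{14}$$

We follow $\rho$ along the arc.

*Near the starting point.* For $s$ in a bounded interval, $Z(u+\delta s)$ converges to the solution $U(s)$ of
$$\bar u\,U'=\Gamma^0(U)-\bar u,\qquad U(0)=0.$$
This solution increases to $\zeta$. Also $Z^*(u+\delta s)\to\zeta$ by Lemma 2. Formula (13) gives $\delta\chi(u+\delta s)\to U'(s)$; the $\lambda$-term is negligible by the lower bound in Lemma 2. Hence
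$$\rho(u+\delta s)\to\frac{U'(s)}{\zeta-U(s)},$$
and the right side tends to $\psi_i(\bar u)$ as $s\to\infty$.

*Up to height $\bar u+\varepsilon$.* Fix a small closed interval around $\zeta$ on which $(\Gamma^0)'<0$. For $\varepsilon$ small and $s$ large, fact (i) keeps $Z$ and $Z^*$ in this interval for $u+\delta s\le y\le\bar u+\varepsilon$. There $w$ decays exponentially at rate at least $C^{-1}/\delta$, and the right side of (14) is $O(w)$. So $\log\rho$ changes by $O(\zeta-U(s))+o(1)$, with a constant independent of $s$.

*Up to height $P(u)$.* Here $B=B^*$ and $\Psi(B)>0$ almost everywhere. By (11), $w$ is uniformly exponentially small on $[\bar u+\varepsilon,P(u)]$. The bounds $|\Gamma'|\le Cz^{-1/2}$ and $|\Gamma''|\le Cz^{-3/2}$ show that the right side of (14) is
$$O\big(\min\{Z^{-1/2},\,wZ^{-3/2}\}\big)=O\big(w^{1/4}Z^{-3/4}\big).$$
By (8), $\log\rho$ changes by $o(1)$.

Letting first $\delta\to0$ and then $s\to\infty$, we get $\rho(P(u))\to\psi_i(\bar u)$.

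Finally, the interval $[P(u),P(v)]$ is exponentially short, and $Z^*$ is exponentially small on it. Integrating (6) over this interval gives
$$w(P(u))=(1+o(1))\,\frac{P(u)-M}{\delta P(u)}\,\big(P(v)-P(u)\big).$$
Together with (13), this proves the lemma. ∎

## 6. Proof of Proposition B

The equilibria of (2) in the open quadrant are $(\alpha,M)$ and, possibly, the saddle $(\beta,G(\beta))$. By index theory, a periodic orbit surrounds the first and not the second.

A periodic orbit also lies in $x<\beta$. Otherwise its rightmost point, which lies on $y=G(x)$, forces $G(\beta)>0$. The orbit would then cross the ray below the saddle, always from left to right, and so would surround the saddle.

Thus periodic orbits correspond bijectively to the zeros of
$$\Delta(u)=P_+(u)-P_-(u).$$
The orbit through $(\alpha,u)$ spirals outward when $\Delta(u)>0$. At a zero of $\Delta$, the multiplier of the periodic orbit is $\Lambda=P_+'(u)/P_-'(u)$.

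### Step 1. Choice of $\alpha$

Fix $v\in(y_0,u_4)$, so that $D(v)<0$. For small $\delta$, Lemma 3 shows that $\Delta(v)$ is defined and continuous for $|\lambda|\le\delta^{3/4}$. By (7), it has opposite signs at $\lambda=\pm\delta^{3/4}$.

Choose $\lambda$, and hence $\alpha$, so that $\Delta(v)=0$. Since $\kappa>0$, formula (7) gives $-\lambda\asymp\delta$. The linear part of (12) has trace $-\lambda$ and determinant $2\delta M$, so $(\alpha,M)$ is a repelling focus.

### Step 2. Five limit cycles

Put $W_\pm(u)=P_\pm(v)-P_\pm(u)$. Then $\Delta=W_--W_+$.

If $u\to\bar u\in(v,y_1)\setminus\{y_2\}$, Lemma 2 and (9) give
$$\delta\log W_-(u)\to-R(\bar u),\qquad\delta\log W_+(u)\to-S(\bar u).$$
So $\Delta(u)$ eventually has the sign of $-D(\bar u)$, provided $D(\bar u)\ne0$.

If $u\to\bar u\in(y_0,v)$, exchange the roles of $u$ and $v$. This gives

$$\delta\log(-W_-(u))\to-R(v),\qquad\delta\log(-W_+(u))\to-S(v).\tag{15}$$

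Since $R(v)<S(v)$, eventually $\Delta(u)<0$.

By Lemma 1, for small $\delta$ the signs on compact subintervals are as follows.

| interval | $(y_0,v)$ | $(v,u_4)$ | $(u_4,u_3)$ | $(u_3,y_2)$ | $(y_2,u_1)$ | $(u_1,y_1)$ |
|---|---|---|---|---|---|---|
| sign of $\Delta$ | $-$ | $+$ | $-$ | $+$ | $-$ | $+$ |

Hence $\Delta$ has a zero near each of the five levels

$$v<u_4<u_3<y_2<u_1.\tag{16}$$

These zeros are isolated, since $\Delta$ is analytic. **This proves that there are at least five limit cycles.**

### Step 3. All zeros approach the levels (16)

Let $u\to\bar u$ be zeros of $\Delta$ along a sequence $\delta\to0$. After Step 2, it remains to exclude $\bar u\le y_0$ and $\bar u=y_1$.

*Suppose $\bar u\le y_0$.* Fix $v'\in(y_0,v)$. The right arc lies between $X_+(\cdot;v')$ and $\beta$. The last part of the proof of Lemma 2, with outer bound $\beta$, shows that for $y\ge v$ this arc stays away from $\beta_0$ and has the same limits as $X_+(\cdot;v')$.

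The proofs of Lemma 3 and (9) use nothing else about the outer arc, so the second limit in (15) still holds. Also $-W_-(u)\ge-W_-(v')$ by monotonicity. Hence $\Delta(u)<0$, a contradiction.

*Suppose $\bar u=y_1$.* We use the following special case of Zhang's theorem [11].

> Let $F,\phi\in C^1(\mathbb R)$ satisfy $F(0)=\phi(0)=0$, $F'(0)<0$, $\phi'>0$ and $\phi(\pm\infty)=\pm\infty$. Suppose that $F'(\xi)/\xi$ is nondecreasing on $(-\infty,0)$ and on $(0,\infty)$. Then for $\sigma>0$ the system $\dot\xi=-\phi(Y)-F(\xi)$, $\dot Y=\sigma\xi$ has at most one limit cycle, and that cycle is stable if it exists.

Since $\lambda<0<\kappa$, there is $\varepsilon>0$, independent of $\delta$, such that
$$\big(F'(\xi)/\xi\big)'=-\lambda/\xi^2+3\kappa+O(\xi)>0\qquad(0<|\xi|\le\varepsilon).$$
Modify (12) outside the rectangle $|\xi|\le\varepsilon$, $|Y|\le1$, by continuing $F'(\xi)/\xi$ as a constant on each side and $M(\exp Y-1)$ linearly. Zhang's theorem applies to the modified system.

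Fix $\hat u\in(u_1,y_1)$ so close to $y_1$ that, for small $\delta$, the arcs starting in $[\hat u,M)$ stay in this rectangle. This is possible by Lemmas 2 and 3. Because the equilibrium is a focus, $\Delta$ is defined and analytic on $[\hat u,M)$.

The function $\Delta$ is positive at $\hat u$ by Step 2, and positive near $M$ because the focus is repelling. By Zhang's theorem it has at most one zero in between, and it would change sign there. So it has none, which excludes $\bar u=y_1$.

### Step 4. Hyperbolicity and the exact count

Let $u\to\bar u$ be zeros of $\Delta$, where $\bar u$ is one of the levels (16).

*If $\bar u=v$,* formula (10), with any lower auxiliary arc, gives $\delta\log\Lambda\to D(v)<0$.

*If $\bar u=u_1$,* formula (10) and $R(u_1)=S(u_1)$ give
$$\delta\log\Lambda\to R(u_1)-\int_{u_1}^{y_1}\psi_2=-\int_{u_1}^{y_3}\psi_2<0.$$

*If $\bar u\in\{u_3,u_4\}$,* then $W_+(u)=W_-(u)$ and Lemma 5 give $\Lambda\to\psi_4(\bar u)/\psi_1(\bar u)$. Here $D'=\psi_4-\psi_1$. By Lemma 1, the limit is less than $1$ at $u_3$ and greater than $1$ at $u_4$.

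*If $\bar u=y_2$,* we first identify the limit of the right arc. At a critical point of $Z_+$, equation (6) gives $\delta yZ_+''=-1$. So $Z_+$ is unimodal and has uniformly bounded variation. By Helly's theorem, $X_+(\cdot;u)$ converges pointwise along a subsequence to a function $B$. Since
$$\int|G(X_+)-y|\frac{dy}y=\delta\int|Z_+'|\,dy=O(\delta),$$
we have $G(B(y))=y$ almost everywhere. By Lemma 2, $B=\varphi_2$ above $y_3$.

Let $\Omega=\{y\in(y_2,y_3):B(y)=\varphi_4(y)\}$, and let $\Omega^c$ be its complement in $(y_2,y_3)$. From $W_+(u)=W_-(u)$ and (9),
$$\int_\Omega\psi_4=R(y_2)-\int_{y_3}^{y_1}\psi_2=D(y_2+).$$
By (H) and (3), this number lies strictly between $0$ and $\int_{y_2}^{y_3}\psi_4$. So both $\Omega$ and $\Omega^c$ have positive measure.

Between the heights $y_2$ and $y_3$, an arc cannot cross $x=x_2$ to the right or $x=x_3$ to the left. It therefore cannot visit both $x<x_2$ and $x>x_3$ at these heights. Since $\Omega$ is nonempty, $B=\varphi_3$ almost everywhere on $\Omega^c$. Now (10) gives
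$$\delta\log\Lambda\to R(y_2)-\int_{y_3}^{y_1}\psi_2-\int_\Omega\psi_4-\int_{\Omega^c}\psi_3=-\int_{\Omega^c}\psi_3>0.$$

The sequences were arbitrary. So for small $\delta$, every zero near $v$, $u_3$ or $u_1$ has $\Lambda<1$, and every zero near $u_4$ or $y_2$ has $\Lambda>1$.

Since $\Delta'=P_-'\,(\Lambda-1)$, all zeros near a given level are simple and have derivatives of the same sign. There is therefore exactly one zero near each level.

System (2) thus has exactly five periodic orbits. They are hyperbolic and alternate in stability, and the innermost is attracting. Their lowest heights tend to the levels (16) and their greatest heights tend to $y_1$, so none shrinks to a point. This proves Proposition B and the theorem. ∎
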